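\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Linear stability of black holes inside 't Hooft--Polyakov monopoles}
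\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monopole black holes of the $SU(2)$ Einstein--Yang--Mills--Higgs equations are linearly stable under perturbations without symmetry, when the gravitational coupling is small and the horizon is large compared with the Higgs Compton wavelength. The non-abelian hair is not assumed to be small.
\end{abstract}

\maketitle

\section{Introduction}

A stationary black hole has hair if the fields outside its horizon are not those of the Kerr--Newman family. Many such solutions have been found since the late 1980s, see the survey \cite{VG}. Their physical relevance depends on their stability. The coloured black holes of the Einstein--Yang--Mills equations are unstable already in spherical symmetry \cite{SZ}. The classical candidates for stable hair are the black holes sitting at the centre of a 't Hooft--Polyakov monopole, found by Lee, Nair and Weinberg \cite{LNW1} and by Breitenlohner, Forg\'acs and Maison \cite{BFM}.

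The model consists of a Lorentzian metric, an $SU(2)$ connection $A$ with curvature $F$, and an adjoint Higgs field $\Phi$. We identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$ and use units in which the mass of the vector boson is one. The action is
\begin{equation}\label{action}
\int\Big\{\frac{R}{4\alpha^2}-\frac14F_{\mu\nu}\cdot F^{\mu\nu}-\frac12D_\mu\Phi\cdot D^\mu\Phi-\frac\la4(|\Phi|^2-1)^2\Big\}\,d\mathrm{vol}.
\end{equation}
Here $\alpha$ is proportional to the ratio of the symmetry breaking scale to the Planck mass, and the Higgs mass is $\sqrt{2\la}$. The solutions in question have the form
\begin{equation}\label{ansatz}
-V(s)^2dt^2+ds^2+r(s)^2\mathring\gamma,\qquad A=-(1-w(s))\,n\times dn,\qquad \Phi=h(s)\,n,
\end{equation}
where $n\in\mathbb S^2$, $\mathring\gamma$ is the round metric, and $s>0$ is the distance to the horizon.

The case $w\equiv0$, $h\equiv1$ is the magnetic Reissner--Nordstr\"om solution. It is stable in Einstein--Maxwell theory \cite{Mo}, but in the model \eqref{action} it becomes unstable when the horizon is small \cite{LNW2,RW}. The solutions with $w>0$ are the expected end states of this instability. Aichelburg and Bizo\'n \cite{AB} found them stable under radial perturbations for $\la=\infty$, by a mixture of analysis and numerics. Further numerical studies of gravitating monopoles in spherical symmetry are \cite{Ho,Ka}.

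Much less is known beyond spherical symmetry, where the hair couples to gravitational waves. For the pure Einstein--Yang--Mills equations, odd-parity perturbations were treated in \cite{BHS}. With a large negative cosmological constant both parities were treated in \cite{SW,WS}. For the asymptotically flat black holes \eqref{ansatz}, stability under general perturbations has remained open. To our knowledge, it has not been proved for any asymptotically flat black hole with non-abelian hair.

We prove it here for weak gravity and a heavy Higgs field. The precise statement is in the next section.

The method comes from the work of Geng, Wang, Zhang and Zhang \cite{GWZZ} on point defects in liquid crystals. One splits the second variation into angular modes, and turns each mode into a sum of squares by factoring out the solutions of the linearized equation that symmetries generate from the profile. This Hardy decomposition was used earlier in \cite{INSZ}, and related arguments for magnetic vortices are in \cite{GS}. For us the relevant symmetry is the gauge group. To include the metric, we choose coordinates in which the spheres move by inverse mean curvature flow. Geroch's computation \cite{Ge}, which Jang \cite{Ja} applied to charged black holes, then makes the gravitational part a sum of squares too. The energy we use is the canonical energy of \cite{SuW,HW}, and its kinetic part is handled by maximal slicing as in \cite{PW}.

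\section{The stability of monopole black holes}

Put $\ka=\alpha^2$. A prime on a function denotes $d/ds$, and a subscript $r$ denotes $d/dr$. Let
\begin{gather*}
B=\frac{1-w^2}{r^2},\qquad K=w'^2+\frac{r^2h'^2}{2},\\
P=\frac{(1-w^2)^2}{2r^2}+h^2w^2+\frac{\la r^2}{4}(1-h^2)^2 .
\end{gather*}
For \eqref{ansatz} the field equations are
\begin{align}
(Vw')'&=Vw(h^2-B),& (Vr^2h')'&=Vh\big(2w^2+\la r^2(h^2-1)\big),\label{matter}\\
(Vrr')'&=V(1-2\ka P),& r(V'r'-Vr'')&=2\ka VK.\label{einstein}
\end{align}
In terms of $N=r'^2$ and $\Theta=V/r'$, the equations \eqref{einstein} read
\begin{equation}\label{einstein2}
(\Theta rN)_r=\Theta(1-2\ka P),\qquad \Theta_r=\frac{2\ka}{r}\Big(w_r^2+\frac{r^2h_r^2}2\Big)\Theta .
\end{equation}

A \emph{monopole black hole} with horizon radius $r_h$ is a solution that is smooth in $r\in[r_h,\infty)$ and satisfies $N(r_h)=0<N_r(r_h)$, $N>0$ for $r>r_h$, and $\Theta(\infty)=1$. We also require that $w$, $1-h$ and their derivatives decay exponentially. We consider solutions with the following properties on $[r_h,\infty)$, where $C_1$ is a constant:
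\begin{itemize}
\item[(H1)] $0<w<1$, $w_r\le0$, $\sqrt{2/3}\le h\le1$, $N\le1$, and $r_h\le1$;
\item[(H2)] $r^2w^2\le1-w^2$ and $r^2w'^2\le9/10$;
\item[(H3)] $|w_r|\le C_1w$, $r|h_r|\le C_1$, and $P\le C_1$.
\end{itemize}
The next proposition, proved in the appendix, provides such solutions.

\begin{proposition}\label{prop:exist}
There are absolute constants $C_1$, $\alpha_1\in(0,1/6)$ and $\la_1$ with the following property. Let $0<\alpha\le\alpha_1$ and $\la r_h^2\ge\la_1$. Suppose that either $r_h\le1/6$, or $r_h>1/6$ and the form
\begin{equation}\label{LNW}
\int_{r_h}^\infty\Big\{\Big(1-\frac{r_h}r\Big)\Big(1-\frac{\ka}{r_hr}\Big)f_r^2+\Big(1-\frac1{r^2}\Big)f^2\Big\}dr
\end{equation}
takes a negative value. Then there is a monopole black hole with horizon radius $r_h$ that satisfies \textup{(H1)--(H3)} and $w(r_h)\ge1-6r_h$.
\end{proposition}

Negativity of \eqref{LNW} is the instability of the Reissner--Nordstr\"om solution found in \cite{LNW2}. So the proposition reaches up to the radius at which the hair first appears.

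We now describe the linearized equations. Let $q=(g,A,\Phi)$ denote the fields on a time slice, and let $q_0$ be the background. For vanishing momenta, the Hamiltonian constraint is the density
\[
\cC(q)=\Big(\frac12\sum_{i<j}|F_{ij}|^2+\frac12|D\Phi|^2+\frac\la4(|\Phi|^2-1)^2-\frac{R_g}{4\ka}\Big)dv_g .
\]
Let $\cC'$ be its linearization at $q_0$, with formal adjoint $\cC'^*$. The static equations say that $\cC(q_0)=0$ and $\cC'^*V=0$. Thus $q_0$ is a critical point of $q\mapsto\int V\cC(q)$, and we let $\cL$ be the Hessian there.

A perturbation consists of $u=(\delta g,\delta A,\delta\Phi)$ and the conjugate momenta $\pi$. The latter are linear in the second fundamental form $k$, the electric field $E$ and the Higgs velocity $\Pi$. The energy is
\begin{gather*}
\cE(u,\pi)=\cK(\pi)+\cU(u),\qquad \cU(u)=\tfrac12\langle\cL u,u\rangle,\\
\cK(\pi)=\int V\Big(\frac{|k|^2-(\tr k)^2}{4\ka}+\frac{|E|^2+|\Pi|^2}2\Big)dv .
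\end{gather*}
A vector field $X$ and an $\mathfrak{su}(2)$-valued function $\vartheta$ generate the perturbation
\[
\cG(X,\vartheta)=(L_Xg,\ \iota_XF+D\vartheta,\ D_X\Phi+\Phi\times\vartheta).
\]
In Hamiltonian form (see \cite{SuW} for the formalism), the linearized equations are
\begin{equation}\label{lin}
\partial_tu=\cK'(\pi)+\cG(X,\vartheta),\qquad \partial_t\pi=-\cL u-\cC'^*\nu,\qquad \cC'u=0,\qquad \cG^*\pi=0 .
\end{equation}
Here $\cK'$ is the gradient of $\cK$. The parameters $\nu,X,\vartheta$ come from the perturbations of the lapse, the shift and $A_0$. Data of the form $(\cG(X,\vartheta),\cC'^*\nu)$ are called \emph{pure gauge}.

We write $f\in\cO(a,b)$ if, for some $\ve\in(0,\frac12)$, the orthonormal components of $f$ and all their derivatives with respect to $s\partial_s$ and the angles are $O(s^{a+\ve})$ as $s\to0$ and $O(s^{-b-\ve})$ as $s\to\infty$. Let $\delta H$ be the linearized mean curvature of the coordinate spheres. Data are \emph{admissible} if they satisfy the two constraints in \eqref{lin} and
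\[
\delta g\in\cO(0,\tfrac12),\qquad \delta A,\delta\Phi\in\cO(0,\tfrac32),\qquad \pi\in\cO(-1,\tfrac32),\qquad \lim_{s\to0}\delta H=0 .
\]
Parameters are admissible if
\[
X\in\cO(1,-\tfrac12),\qquad \vartheta\in\cO(1,\tfrac32),\qquad \partial_s(\nu/V)\in\cO(-1,\tfrac12).
\]
A solution of \eqref{lin} is admissible if these bounds, and the corresponding bounds for $\partial_t(u,\pi)$, hold locally uniformly in $t$. A \emph{growing mode} is a solution that is the real part of $e^{zt}$ times a time-independent field, with $\operatorname{Re}z>0$.

\begin{theorem}\label{thm:main}
For every $C_1$ there are $\alpha_0,\la_0>0$ such that the following holds for every monopole black hole satisfying \textup{(H1)--(H3)} with
\[
0<\alpha\le\alpha_0,\qquad \la r_h^2\ge\la_0 .
\]
All admissible data satisfy
\[
\cE(u,\pi)\ge0,
\]
with equality only if every spherical harmonic component of $(u,\pi)$ is pure gauge. Moreover, $\cE$ is constant along admissible solutions. In particular, every spherical harmonic component of an admissible growing mode is pure gauge.
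\end{theorem}

\begin{remark}
The conditions at $s=0$ keep the bifurcation sphere minimal and fix its area, as in \cite{HW}. They allow the arbitrarily small powers of $s$ with which slowly growing modes vanish there. No symmetry is assumed, and both parities and all angular momenta $\ell\ge0$ are included.
\end{remark}

\begin{remark}
The constants are uniform in $r_h$, and $w(r_h)$ can be arbitrarily close to $1$. So the theorem is not a perturbation of the Reissner--Nordstr\"om case. For the model $\la=\infty$ of \cite{AB}, where $|\Phi|\equiv1$, the proofs apply with $h=1$ and $\delta|\Phi|=0$. There they need no lower bound on $r_h$.
\end{remark}

\begin{remark}
We do not treat strong gravity or small $\la r_h^2$, and we prove neither decay, nonlinear stability, nor uniqueness of the background. We expect some condition like $\la r_h^2\ge\la_0$ to be necessary for large $\la$, because the potential energy in the Higgs core should repel a much smaller black hole. This last statement is only a heuristic.
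\end{remark}

\section{The second variation of the energy}

The measure on $\mathbb S^2$ is normalized to have total mass one. We denote by $I$ the identity of $T\mathbb S^2$ and by $J=n\times{}$ the rotation through a right angle. Unless the context is three-dimensional, $\nabla$ and $\dv$ refer to the unit sphere.

\begin{lemma}\label{lem:cons}
The energy is constant along admissible solutions. Neither $\cK$ nor $\cU$ changes if pure gauge data with admissible parameters are added to admissible data.
\end{lemma}

\begin{proof}
We use three standard identities:
\begin{equation}\label{standard}
\begin{gathered}
\cC'\cG(X,\vartheta)=0,\qquad \langle\cL u,\cG(X,\vartheta)\rangle=-\int X(V)\,\cC'u,\\
\cC'\cK'(\pi)=0\quad\text{if }\cG^*\pi=0 .
\end{gathered}
\end{equation}
The first expresses the covariance of $\cC$. The second follows by differentiating the invariance of $\int V\cC(q)$ under transformations acting on both $q$ and $V$. The third is the propagation of the Hamiltonian constraint.

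All integrals below converge absolutely. The worst terms at $s=0$ are $Vu\nabla^2u$ and $V'u\nabla u$, of order $s^{2\ve-1}$. The worst terms at infinity are $u\nabla^2u$, $|\delta A|^2$, $|\delta\Phi|^2$, $|\pi|^2$ and $\nu\nabla^2\cK'(\pi)$, of order $r^{-3-2\ve}$. Multiplication by cut-off functions of $s$, at scales tending to $0$ and to $\infty$, converges to the identity in the weighted norms with $\ve$ halved. Hence we may integrate by parts without boundary terms.

By \eqref{lin} and \eqref{standard},
\[
\frac{d\cE}{dt}=\langle\cL u,\cG(X,\vartheta)\rangle-\int\nu\,\cC'\cK'(\pi)=0 .
\]
Next, $\cU(u+\cG)-\cU(u)=\langle\cL(u+\frac12\cG),\cG\rangle=0$. Finally $\cG^*\cC'^*\nu=0$, and therefore
\[
\cK(\pi+\cC'^*\nu)-\cK(\pi)=\int\nu\,\cC'\cK'\big(\pi+\tfrac12\cC'^*\nu\big)=0 .\qedhere
\]
\end{proof}

The energy is invariant under rotations, so it is the sum of the energies of the spherical harmonic components, each of which is admissible. From now on we consider one component. It is built from a real harmonic $Y$ of degree $\ell$ with $\int Y^2=1$, and we put
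\[
m=\tfrac12\ell(\ell+1)\in\{0,1,3,6,\dots\}.
\]

\begin{lemma}\label{lem:kin}
For admissible data $\cK(\pi)\ge0$, with equality only if $\pi=\cC'^*\nu$ for some $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cons} it suffices to achieve $\tr k=0$ by adding $\cC'^*(VfY)$. This changes $\tr k$ by a nonzero constant multiple of $V^{-1}\dv_g(V^2\nabla(fY))$. So we have to solve
\[
(V^2r^2f')'-2mV^2f=\psi
\]
for a given $\psi\in\cO(0,-\frac12)$. If $\ell=0$, integrate from $s=0$. If $\ell\ge1$, the homogeneous equation has positive solutions $f_1$ and $f_2$. They behave like $1$ and $1/s$ at the horizon, and like $r^\ell$ and $r^{-\ell-1}$ at infinity. Take for $f$ the appropriate multiple of $f_2\int_0^sf_1\psi+f_1\int_s^\infty f_2\psi$. In both cases $f'\in\cO(-1,\frac12)$, so $\nu=VfY$ is admissible.
\end{proof}

We turn to $\cU$. Consider a foliation by spheres $\Sigma$ with lapse $e^{-\eta}$, mean curvature $H$ and trace-free second fundamental form $\mathring A$. The scalar curvature is
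\begin{equation}\label{scal}
R_g=R_\Sigma-|\mathring A|^2-\tfrac32H^2-2\partial_{\perp}H-2e^\eta\Delta_\Sigma e^{-\eta},
\end{equation}
where $\partial_\perp$ is the unit normal derivative. Write
\[
\delta g=-2\eta Y\,ds^2+2\,ds\,(b\nabla Y+\tilde bJ\nabla Y)+2r^2(\varphi Y\mathring\gamma+\tau),
\]
with $\tau$ trace-free. We call $u$ \emph{reduced} if $b=\varphi=0$.

\begin{lemma}\label{lem:gauge}
If $u$ is admissible, then $u+\cG(X,0)$ is reduced for some admissible $X$.
\end{lemma}

\begin{proof}
Let $y=r'/r$. Then $\delta H=2\beta Y$, where $\beta=\varphi'+y\eta+mb/r^2$. Since $y,w',h'=O(s)$, the linearization of \eqref{scal} and the constraint $\cC'u=0$ give $\beta'=O(s^\ve)$. As $\beta(0)=0$, we obtain $\beta\in\cO(1,\frac32)$, and then $\varphi\in\cO(1,\frac12)$.

The field $X=\xi Y\partial_s+\zeta\nabla Y$ replaces $\varphi$ by $\varphi+y\xi-m\zeta$, and $b$ by $b+\xi+r^2\zeta'$. For $\ell=0$ take $\xi=-\varphi/y$. For $\ell\ge1$ take $\zeta=(\varphi+y\xi)/m$. The remaining condition is
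\[
(y\xi)'+\frac m{r^2}\,\xi=y\eta-\beta\in\cO(1,\tfrac32).
\]
We solve it by
\[
y\xi=e^{-\Lambda}\int_0^se^\Lambda(y\eta-\beta)\,ds,\qquad \Lambda'=\frac m{rr'} .
\]
The factor $e^\Lambda$ behaves like a positive power of $s$ at the horizon and like $r^m$ at infinity. Hence $\xi\in\cO(1,-\frac12)$ and $\zeta\in\cO(1,\frac12)$, so $X$ is admissible.
\end{proof}

Now let $g=e^{-2\eta}ds^2+r^2\gamma$, where $\eta$ is a compactly supported function and each $\gamma=\gamma_s$ has the round area form $\omega$. Then $H=2ye^\eta$, so the spheres move by a reparametrized inverse mean curvature flow. Put
\begin{align*}
\bK&=\tfrac12|F_{s\,\cdot}|_\gamma^2+\tfrac12r^2|D_s\Phi|^2,\\
\bP&=\frac{|F_{12}|^2}{2r^2}+\tfrac12|D\Phi|_\gamma^2+\frac{\la r^2}4(|\Phi|^2-1)^2,
\end{align*}
where $F_{12}\,\omega$ is the tangential part of $F$. The matter energy density is $r^{-2}(e^{2\eta}\bK+\bP)$, and $e^\eta dv_g=r^2ds\,\omega$. By \eqref{scal} and the Gauss--Bonnet theorem,
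\[
-\int_{\mathbb S^2}r^2R_g=\int_{\mathbb S^2}\Big\{-2+r^2|\mathring A|^2+2|\nabla\eta|_\gamma^2+(2r'^2+4rr'')e^{2\eta}+2rr'(e^{2\eta})'\Big\}.
\]
Multiply by $V/4\ka$, integrate the last term by parts, and use \eqref{einstein}. This gives the exact identity
\begin{equation}\label{geroch}
\int Ve^\eta\cC(q)=\int_0^\infty\!\!\int_{\mathbb S^2}V\Big\{\frac{r^2|\mathring A|^2+2|\nabla\eta|_\gamma^2}{4\ka}+e^{2\eta}(\bK-K)+\bP-P\Big\}ds .
\end{equation}

Let $u$ be reduced and compactly supported, without assuming $\cC'u=0$. It is tangent to a compactly supported path of fields whose metrics have the above form, apart from a divergence-free shift coming from $\tilde b$. The second-order Taylor coefficient of the left side of \eqref{geroch} along this path is
\[
\cU(u)+\int V\eta Y\,\cC'u .
\]
We remove the shift by $s$-dependent area-preserving maps of $\mathbb S^2$ that equal the identity for large $s$. This does not change the integrals over the spheres. The perturbation is then smooth on $[0,\infty)$ and vanishes for large $s$. Since $V(0)=0$, the background is a critical point of the right side of \eqref{geroch} for such variations. We may therefore compute the second-order coefficient along any convenient path.

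After a gauge transformation, $\Phi=(h+\chi)n$. Identifying $n^\perp$ with $T_n\mathbb S^2$, we write
\[
A=-n\times dn+\mathsf c\,n+JW,\qquad \mathsf c=a\,ds-J\bc,\qquad W=Dn=\bp\,ds+M .
\]
Here $\bc,\bp$ are vector fields on the sphere and $M$ is an endomorphism field, equal to $wI$ for the background. The curvature is
\begin{align*}
F_{ij}={}&\big(-\omega_{ij}+\partial_i\mathsf c_j-\partial_j\mathsf c_i+\langle JW_i,W_j\rangle\big)n\\
&+J\big(\nabla_iW_j-\nabla_jW_i+\mathsf c_iJW_j-\mathsf c_jJW_i\big).
\end{align*}
Since $w>0$, a gauge rotation about $n$ removes the antisymmetric part of $\delta M$. So we take $M=(w+\si)I+\mathsf S$, with $\mathsf S$ symmetric and trace-free, and $\gamma=\mathring\gamma e^{2\tau}$.

Up to factors of $J$, the first variations of the parts of $F_{s\,\cdot}$ and $F_{12}$ parallel and orthogonal to $n$ are
\begin{gather*}
\bc'-w\bp-J\nabla a,\qquad \Xi:=\si'I+\mathsf S'-\nabla\bp+waJ,\\
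2w\si-\dv\bc,\qquad \nabla\si-\dv\mathsf S+w\bc .
\end{gather*}
Only the second and third of these parts have nonzero background values, namely $w'I$ and $w^2-1$. Their quadratic terms contribute $w'\langle\bc,\bp\rangle$ and $-B(\si^2-\frac12|\mathsf S|^2)$. Also, replacing $\mathring\gamma$ by $\gamma$ changes $\frac12|\mu I+Z|^2$ by $-2\mu\langle\tau,Z\rangle+\mu^2|\tau|^2$, to second order in $(Z,\tau)$. Hence the second-order part of the braces in \eqref{geroch} is
\begin{equation}\label{second}
\begin{split}
&\frac{r^2|\tau'|^2+2|\nabla\eta|^2}{4\ka}+2\eta(w'\tr\Xi+r^2h'\chi')\\
&-2\langle\tau,w'\Xi+h^2w\mathsf S\rangle+(w'^2+h^2w^2)|\tau|^2\\
&+\tfrac12|\bc'-w\bp-J\nabla a|^2+\tfrac12|\Xi|^2+w'\langle\bc,\bp\rangle\\
&+\frac{(2w\si-\dv\bc)^2+|\nabla\si-\dv\mathsf S+w\bc|^2}{2r^2}\\
&-B\big(\si^2-\tfrac12|\mathsf S|^2\big)+h^2\big(\si^2+\tfrac12|\mathsf S|^2+\tfrac12r^2|\bp|^2\big)\\
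&+\tfrac12r^2\chi'^2+\tfrac12|\nabla\chi|^2+\big(w^2+\tfrac12\la r^2(3h^2-1)\big)\chi^2+4hw\si\chi .
\end{split}
\end{equation}

For $\ell\ge1$ define a vector harmonic $\bY_1$ and a trace-free tensor harmonic $\bY_2$ by
\[
\nabla Y=\sqrt m\,\bY_1,\qquad \nabla\bY_1=-\sqrt m\,YI-\sqrt{m-1}\,\bY_2 .
\]
Then $\int|\bY_1|^2=\int|\bY_2|^2=2$ and $\dv\bY_2=\sqrt{m-1}\,\bY_1$. For $\ell=1$ there is no $\bY_2$, and we set $S=T=0$ below. Scalar fields are multiples of $Y$, and we use the same letters for their amplitudes. The perturbation splits into two parts:
\begin{align*}
\text{polar: }&\eta,\si,\chi,&\bc&=c\bY_1,&\bp&=-p\bY_1,&\mathsf S&=S\bY_2,&\tau&=T\bY_2;\\
\text{axial: }&a,&\bc&=cJ\bY_1,&\bp&=-pJ\bY_1,&\mathsf S&=SJ\bY_2,&\tau&=TJ\bY_2 .
\end{align*}
They are orthogonal for \eqref{second}. Introduce
\begin{gather*}
Z_0=\si'-\sqrt m\,p,\qquad Z_1=c'+wp-\sqrt m\,a,\\
Z_2=\sqrt m\,p-wa,\qquad Z_3=S'-\sqrt{m-1}\,p,\\
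\Gamma=\frac{r^2T'^2}{2\ka}-4T(w'Z_3+h^2wS)+2(w'^2+h^2w^2)T^2+Z_3^2+h^2S^2,\\
e^H=\tfrac12r^2\chi'^2+\big(m+w^2+\tfrac12\la r^2(3h^2-1)\big)\chi^2+4hw\si\chi .
\end{gather*}
In summary, for reduced $u$ of compact support,
\begin{equation}\label{summary}
\cU(u)+\int V\eta Y\,\cC'u=\begin{cases}I^A+I^P,&\ell\ge1,\\ I^0,&\ell=0,\end{cases}
\end{equation}
where
\begin{align*}
I^A&=\int_0^\infty V\big\{\Gamma+e^A+h^2r^2p^2\big\}ds,\\
I^P&=\int_0^\infty V\Big\{\Gamma+\frac{m\eta^2}\ka+2\eta(2w'Z_0+r^2h'\chi')+e^P+h^2r^2p^2+e^H\Big\}ds,\\
I^0&=\int_0^\infty V\Big\{2\eta(2w'\si'+r^2h'\chi')+\si'^2+w^2a^2+\Big(\frac{2w^2}{r^2}+h^2-B\Big)\si^2+e^H\Big\}ds,
\end{align*}
and
\begin{align*}
e^A={}&Z_1^2+Z_2^2-2w'cp+r^{-2}\big(wc-\sqrt{m-1}\,S\big)^2+BS^2,\\
e^P={}&(c'+wp)^2+Z_0^2-2w'cp-B(\si^2-S^2)+h^2\si^2\\
&+r^{-2}\Big(2\big(\sqrt m\,c+w\si\big)^2+\big(wc+\sqrt m\,\si-\sqrt{m-1}\,S\big)^2\Big).
\end{align*}

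\section{Some integral identities}

In this section all amplitudes are smooth on $[0,\infty)$ and vanish for large $s$. We write $f_1\simeq f_2$ if $\int_0^\infty Vf_1\,ds=\int_0^\infty Vf_2\,ds$. There are no boundary terms, because $V(0)=0$. The equation for $w$ gives, for every $f$,
\begin{equation}\label{basic}
-w'f'\simeq w(h^2-B)f .
\end{equation}
We apply it with three choices of $f$.

Taking $f=\si^2/w$ gives the Hardy decomposition with respect to $w$:
\begin{equation}\label{id0}
\si'^2+(h^2-B)\si^2\simeq Z^2,\qquad Z:=w(\si/w)' .
\end{equation}

For the axial part, note that $(m-w^2)p=\sqrt m\,Z_2-wZ_1+wc'$. It follows that
\[
Z_1^2+Z_2^2-2w'cp=\Big(Z_1+\frac{ww'c}{m-w^2}\Big)^2+\Big(Z_2-\frac{\sqrt m\,w'c}{m-w^2}\Big)^2-w'\Big(\frac{wc^2}{m-w^2}\Big)' .
\]
We use \eqref{basic} on the last term, and combine the resulting multiple of $B$ with the last two terms of $e^A$. They form a perfect square, and
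\begin{equation}\label{idA}
\begin{split}
e^A\simeq{}&\Big(Z_1+\frac{ww'c}{m-w^2}\Big)^2+\Big(Z_2-\frac{\sqrt m\,w'c}{m-w^2}\Big)^2\\
&+\frac{m-w^2}{r^2}\Big(S-\frac{\sqrt{m-1}\,wc}{m-w^2}\Big)^2+\frac{h^2w^2c^2}{m-w^2}.
\end{split}
\end{equation}

For the polar part, the gauge transformations orthogonal to $n$ act on the connection by
\[
(c,\si,S,p)=(-w\theta,\ \sqrt m\,\theta,\ \sqrt{m-1}\,\theta,\ \theta').
\]
We factor these out by setting
\[
\theta=\si/\sqrt m,\qquad \hat c=c+w\theta,\qquad \hat S=S-\sqrt{m-1}\,\theta,\qquad \hat p=p-\theta'=-Z_0/\sqrt m .
\]
With $f=2\hat c\theta-w\theta^2$, direct expansion gives
\[
(c'+wp)^2-2w'cp=(\hat c'+w\hat p)^2-2w'\hat c\hat p-w'f'
\]
and
\begin{multline*}
r^{-2}\big(wc+\sqrt m\,\si-\sqrt{m-1}\,S\big)^2-B(\si^2-S^2)\\
=r^{-2}\big(w\hat c-\sqrt{m-1}\,\hat S\big)^2+B\hat S^2+Bwf .
\end{multline*}
By \eqref{basic} the two terms $Bwf$ cancel, and
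\begin{equation}\label{idP}
\begin{split}
e^P\simeq{}&(\hat c'+w\hat p)^2+r^{-2}\big(w\hat c-\sqrt{m-1}\,\hat S\big)^2+B\hat S^2\\
&+Z_0^2+\frac{2w'\hat cZ_0}{\sqrt m}+\frac{2m\hat c^2}{r^2}+h^2\Big(\frac{2w\hat c\si}{\sqrt m}+\Big(1-\frac{w^2}m\Big)\si^2\Big).
\end{split}
\end{equation}

Finally, the first equation in \eqref{einstein} gives
\[
r^2f'^2\simeq\big(rf'+\tfrac12r'f\big)^2+\big(\tfrac12-\ka P-\tfrac14N\big)f^2 .
\]
If $\ka C_1\le1/20$, then (H1) and (H3) yield the Hardy inequality
\begin{equation}\label{hardy}
\int_0^\infty Vf^2\,ds\le5\int_0^\infty Vr^2f'^2\,ds .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

In this section $c_0$ and $C$ are positive constants depending only on $C_1$. We take $\ka$ small and $\la r_h^2$ large, depending only on $C_1$. Since $N\le1$, (H3) gives $|w'|\le C_1w$ and $r|h'|\le C_1$.

In both parities,
\[
|4T(w'Z_3+h^2wS)|\le\tfrac12(Z_3^2+h^2S^2)+8(w'^2+h^2w^2)T^2 .
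\]
Together with \eqref{hardy} for $f=T$, this gives
\begin{equation}\label{Gamma}
\int_0^\infty V\Gamma\,ds\ge\int_0^\infty V\Big(\frac{T^2}{20\ka}+\frac{Z_3^2+h^2S^2}2\Big)ds .
\end{equation}

\subsection{Positivity of $I^A$}

\begin{proposition}\label{prop:A}
For $\ell\ge1$ and amplitudes as in Section 4,
\[
I^A\ge c_0\int_0^\infty V\Big\{T^2+S^2+r^2p^2+\frac{w^2c^2}{m-w^2}+\Big(Z_2-\frac{\sqrt m\,w'c}{m-w^2}\Big)^2\Big\}ds .
\]
\end{proposition}

\begin{proof}
Combine \eqref{idA} and \eqref{Gamma}, and use $h^2\ge2/3$.
\end{proof}

\subsection{Positivity of $I^P$}

\begin{proposition}\label{prop:P}
For $\ell\ge1$ and amplitudes as in Section 4,
\[
I^P\ge c_0\int_0^\infty V\Big\{T^2+S^2+\eta^2+r^2p^2+\frac{\hat c^2}{r^2}+w^2\si^2+\chi^2\Big\}ds .
\]
\end{proposition}

\begin{proof}
Let $\delta=1/50$. By (H2) and $h\le1$,
\begin{align*}
2|w'\hat cZ_0|&\le(1-\delta)Z_0^2+\frac{9}{10(1-\delta)}\frac{\hat c^2}{r^2},\\
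2h^2w|\hat c\si|&\le(1-\delta)h^2(1-w^2)\si^2+\frac1{1-\delta}\frac{\hat c^2}{r^2}.
\end{align*}
We have $1.9/(1-\delta)<1.94$ and $m\ge1$. Therefore \eqref{idP} gives
\begin{equation}\label{coer}
\int_0^\infty V\big(e^P+h^2r^2p^2\big)ds\ge c_0\mathcal N,
\end{equation}
where
\[
\mathcal N=\int_0^\infty V\Big\{Z_0^2+\frac{\hat c^2}{r^2}+\Big(1-\frac{w^2}m\Big)\si^2+r^2p^2\Big\}ds .
\]

We claim that
\begin{equation}\label{claim}
\int_0^\infty Vw^2\si^2\,ds\le C\mathcal N .
\end{equation}
This is clear for $m\ge3$. For $m=1$ we have $(w\si)'=w(Z_0+p)+w'\si$. By (H2) and (H3),
\[
r^2w^2\le1,\qquad r^2w'^2\le C_1^2r^2w^2\le C_1^2(1-w^2).
\]
So \eqref{hardy} with $f=w\si$ proves the claim.

Since $3h^2-1\ge1$,
\[
e^H\ge\tfrac12r^2\chi'^2+\tfrac12\la r_h^2\chi^2-4w|\si\chi| .
\]
For any $\ve_1\in(0,1)$, the two remaining cross terms satisfy
\begin{align*}
4w|\si\chi|&\le\ve_1w^2\si^2+4\ve_1^{-1}\chi^2,\\
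|2\eta(2w'Z_0+r^2h'\chi')|&\le\ve_1Z_0^2+\tfrac12r^2\chi'^2+C\ve_1^{-1}\eta^2 .
\end{align*}
Fix $\ve_1$ so small that, by \eqref{claim}, the terms carrying the factor $\ve_1$ use at most half of the right side of \eqref{coer}. For large $\la r_h^2$, the term $4\ve_1^{-1}\chi^2$ is at most half of $\frac12\la r_h^2\chi^2$. For small $\ka$, the term $C\ve_1^{-1}\eta^2$ is at most half of $m\eta^2/\ka$. The proposition now follows from \eqref{Gamma} and \eqref{claim}.
\end{proof}

\subsection{Positivity in the spherically symmetric sector}

For $\ell=0$ the term $m\eta^2/\ka$ is absent, and we use the constraint instead.

\begin{proposition}\label{prop:0}
Let $\ell=0$, and let $u$ be admissible and reduced. Then
\[
\cU(u)\ge c_0\int_0^\infty V\Big\{w^2a^2+\frac{w^2\si^2}{r^2}+\chi^2+\eta^2\Big\}ds .
\]
\end{proposition}

\begin{proof}
Apply \eqref{summary} and \eqref{id0} to cut-offs of $u$. Since $w'/w$ is bounded, the quantities $Z$ and $wa$ are bounded linear combinations of $u$ and $u'$ on each fixed background. So every term converges as the cut-offs are removed. As $\cC'u=0$ and $\si'=Z+w'\si/w$, we get
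\begin{multline*}
\cU(u)=\int_0^\infty V\Big\{Z^2+w^2a^2+\frac{2w^2\si^2}{r^2}+e^H\\
+2\eta(2w'Z+r^2h'\chi')+\frac{4w'^2}w\eta\si\Big\}ds .
\end{multline*}

For the metric $e^{-2\eta}ds^2+r^2\mathring\gamma$ the constraint is
\[
(rNe^{2\eta})_r=1-2\ka(e^{2\eta}\bK+\bP).
\]
Linearizing it and using \eqref{einstein2} and \eqref{matter}, we find
\[
(\Theta rN\eta)_r=-\ka\Theta(\delta\bK+\delta\bP)=-\ka\big(\Theta N(2w_r\si+r^2h_r\chi)\big)_r .
\]
Both expressions under the outer derivatives vanish at the horizon. Hence
\[
\eta=-\ka\Big(\frac{2w_r\si}r+rh_r\chi\Big),\qquad |\eta|\le C\ka\Big(\frac{w|\si|}r+|\chi|\Big).
\]
Because $w_r\le0$, the first term of $\eta$ contributes with a favourable sign, and
\[
\frac{4w'^2}w\eta\si\ge-C\ka w|\si\chi|\ge-w|\si\chi| .
\]
Furthermore,
\begin{gather*}
|2\eta(2w'Z+r^2h'\chi')|\le Z^2+\tfrac12r^2\chi'^2+C\eta^2,\\
5w|\si\chi|\le\frac{w^2\si^2}{r^2}+7r^2\chi^2 .
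\end{gather*}
The integrand is therefore at least
\[
V\Big\{w^2a^2+\frac{w^2\si^2}{r^2}+\Big(\frac\la2-7\Big)r^2\chi^2-C\eta^2\Big\}.
\]
Since $r_h\le1$, we have $\la\ge\la r_h^2$, which is large. The bound on $\eta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to treat one harmonic component. By Lemma \ref{lem:kin}, $\cK(\pi)\ge0$, with equality only if $\pi$ is pure gauge. By Lemmas \ref{lem:cons} and \ref{lem:gauge} we may assume that $u$ is reduced. The case $\ell=0$ is Proposition \ref{prop:0}.

Let $\ell\ge1$, and let $u_j$ be cut-offs of $u$ in $s$, as in the proof of Lemma \ref{lem:cons}. They are reduced and compactly supported. Since $\cC'u=0$, the left side of \eqref{summary} for $u_j$ tends to $\cU(u)$. The amplitudes of $u_j$ converge locally smoothly on $(0,\infty)$ to those of $u$. This includes the correction that removes the shift, which is given by the convergent integral $\int_s^\infty\tilde b\,r^{-2}ds$. By Fatou's lemma, $\cU(u)$ is at least the sum of the right sides in Propositions \ref{prop:A} and \ref{prop:P}.

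Thus $\cU(u)\ge0$ for every $\ell$. If $\cU(u)=0$, the three propositions show that all amplitudes vanish. The amplitudes describe $u$ up to the gauge transformations made in Section 3, so $u$ is pure gauge.

Conservation of $\cE$ is Lemma \ref{lem:cons}. For a growing mode, $\cE\to0$ as $t\to-\infty$. Hence $\cE=0$ at all times, and the last assertion follows. \qed

\section{Appendix: proof of Proposition \ref{prop:exist}}

In both cases of the proposition $r_h<1$. We take $\la_1=100$ and put
\[
\bar w=\frac2{2+r^2},\qquad \underline h=1-\frac2{\la r^2}\ge0.98 .
\]
Let $\mathcal S$ be the set of pairs $(w,h)$ of $C^1$ functions on $[r_h,\infty)$ such that
\begin{gather*}
0\le w\le\bar w,\qquad -22w\le w_r\le0,\qquad 1-w\le6r,\qquad \int_{r_h}^\infty\frac{1-w}{r^2}\,dr\le19,\\
\underline h\le h\le1,\qquad 0\le rh_r\le3 .
\end{gather*}
This set is convex, closed in $C^1_{\rm loc}$, and contains $(\bar w,1)$. We construct a map of $\mathcal S$ into itself.

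\smallskip
\emph{Step 1: the metric.} Let $(w,h)\in\mathcal S$. Then $P$ is bounded by an absolute constant. Integration by parts gives $\int|w_r|r^{-1}dr\le19$. Hence
\[
\int_{r_h}^\infty\Big(\frac{w_r^2}r+\frac{rh_r^2}2\Big)dr\le22\cdot19+\frac32 .
\]
Define $\Theta$ and $N$ by \eqref{einstein2}, with $\Theta(\infty)=1$ and $N(r_h)=0$. Then $\Theta$ is nondecreasing. If $\alpha_1$ is a small absolute constant,
\begin{equation}\label{metricbd}
0.99\le\Theta\le1,\qquad 2\ka P\le0.01,\qquad 0.99\Big(1-\frac{r_h}r\Big)\le N\le1-\frac{r_h}r .
\end{equation}
Put
\[
\mathcal Df=\Theta^{-1}(\Theta Nf_r)_r=Nf_{rr}+\frac{1-N-2\ka P}r\,f_r .
\]
At $r_h$ this operator is a positive multiple of $f_r$. So the maximum principle applies up to $r_h$ with no boundary condition.

\smallskip
\emph{Step 2: the gauge field.} Let $v\ge0$ minimize
\[
\int_{r_h}^\infty\Theta\Big\{Nv_r^2+\frac{v^4}{2r^2}+\Big(h^2-\frac1{r^2}\Big)v^2\Big\}dr .
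\]
The functional is strictly convex in $v^2$, so $v$ is unique. It satisfies $v\le1$, decays exponentially, and is either positive or identically zero. With $B_v=(1-v^2)/r^2$ and $\mathsf y=\Theta Nv_r$,
\begin{equation}\label{flux}
\mathsf y_r=\Theta v(h^2-B_v),\qquad \mathsf y(r_h)=\mathsf y(\infty)=0 .
\end{equation}
If $r_h\le1/6$, then $v>0$. Indeed, by Jensen's inequality the mean of $r^{-2}$ for the weight $e^{-2r}$ on $(r_h,\infty)$ is at least $(r_h+\frac12)^{-2}\ge9/4$. So the quadratic part of the functional is negative at $e^{-r}$.

We check that $v$ satisfies the conditions imposed on $w$. If $v\equiv0$, then $r_h>1/6$ and they hold. Assume $v>0$.

(a) We have $\bar w_r=-r\bar w^2$ and $r^2\bar w=2(1-\bar w)$. These give
\[
-\mathcal D\bar w=(1-2\ka P)\bar w^2-4N\bar w^2(1-\bar w),\qquad B_{\bar w}=\tfrac12\bar w(1+\bar w).
\]
Consequently
\[
\frac{-\mathcal D\bar w}{\bar w}+h^2-B_{\bar w}\ge h^2-2\ka P-\frac72\bar w(1-\bar w)\ge0.96-0.01-\frac78>0 .
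\]
Evaluating at a maximum point of $v/\bar w$ shows that $v\le\bar w$. Since $B_{\bar w}\ge\bar w^2$, we obtain
\begin{equation}\label{H2a}
r^2v^2\le1-v^2,\qquad r^2v^2\le\tfrac12 .
\end{equation}

(b) Suppose that $v_r>0$ on a maximal interval. There $r^2h^2+v^2-1$ is increasing, so $\mathsf y_r$ can change sign only from negative to positive. This is impossible, as $\mathsf y$ is positive inside the interval and vanishes at both ends. Hence $v_r\le0$.

(c) By \eqref{flux},
\[
(\mathsf y^2)_r=2\Theta^2N(h^2-B_v)vv_r\ge(v^2)_r .
\]
Integrating from $r$ to infinity gives $|\mathsf y|\le v$. For $r\ge3r_h$, this and \eqref{metricbd}, \eqref{H2a} yield $r^2Nv_r^2\le\frac34(0.99)^{-3}<0.9$. On the other hand, $v(1-v^2)\le2/\sqrt{27}$, so \eqref{flux} gives
\[
N|v_r|\le\frac2{\sqrt{27}}\Big(\frac1{r_h}-\frac1r\Big).
\]
For $r\le3r_h$ this yields $r^2Nv_r^2\le\frac89(0.99)^{-1}<0.9$. Thus
\begin{equation}\label{H2b}
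r^2Nv_r^2\le9/10\quad\text{everywhere.}
\end{equation}

(d) We show that $1-v^2\le6r$. We may assume $r<1/6$. If $B_v\le2$ somewhere in $[r,2r]$, then $1-v(r)^2\le8r^2\le6r$. Otherwise $B_v-h^2\ge B_v/2$ on that interval, and
\[
v(2r)\ge|\mathsf y(2r)|\ge0.99\,v(2r)\,\frac{1-v(r)^2}{4r}.
\]
The claim follows in this case too.

(e) By (d), $v\ge1/2$ for $r\le1/12$. By \eqref{flux},
\[
\int\Theta vB_v\,dr=\int\Theta vh^2\,dr\le\int\bar w\,dr\le3 .
\]
Splitting the integral at $r=1/12$, we get $\int(1-v)r^{-2}dr\le7+12$.

(f) By (d) and \eqref{flux}, $N|v_r|\le6v(r_h)(r-r_h)/r_h$. So on $[r_h,1.05r_h]$ we have $|v_r|\le7v(r_h)$, hence $v\ge v(r_h)/2$ and $|v_r|\le14v$. For $r\ge1.05r_h$, the bound $|\mathsf y|\le v$ gives $|v_r|\le22v$.

\smallskip
\emph{Step 3: the Higgs field.} Consider the equation
\[
\Theta^{-1}(\Theta Nr^2f_r)_r=f\big(2v^2+\la r^2(f^2-1)\big).
\]
The constant $1$ is a supersolution. For $f=\underline h$ the left side is $4(1-2\ka P-2N)/(\la r^2)\ge-0.05$, and the right side is at most $-2\underline h^2$. So $\underline h$ is a subsolution. The right side is increasing in $f$ on $[0.98,1]$. Hence there is exactly one solution $f$ that is regular at $r_h$ and satisfies $\underline h\le f\le1$.

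Suppose that $f_r<0$ on a maximal interval. It is bounded, because $f\le1=f(\infty)$. On it $2v^2/r^2+\la(f^2-1)$ is decreasing, which gives a contradiction as in (b). Thus $f_r\ge0$. Integrating the equation from $r_h$ gives $Nr^2f_r\le2(r-r_h)$, and so $rf_r\le3$. We conclude that $(v,f)\in\mathcal S$.

\smallskip
\emph{Step 4: the fixed point.} Near $r_h$, each of $v_r$ and $f_r$ is a quotient of two averages over $[r_h,r]$ of uniformly Lipschitz functions, with denominator bounded below. So for fixed parameters the image of the map $(w,h)\mapsto(v,f)$ is bounded in $C^{1,1}_{\rm loc}$, and is precompact in $C^1_{\rm loc}$.

The map is continuous. Indeed, the bounds defining $\mathcal S$ make the tails of the integrals in Steps 1 and 2 uniformly small. Any limit of images is then the unique minimizer of Step 2, paired with the unique solution of Step 3. The Schauder--Tychonoff theorem gives a fixed point $(w,h)$, which solves \eqref{matter} and \eqref{einstein2}.

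If $w\equiv0$, then $r_h>1/6$, $h\equiv1$, $\Theta\equiv1$ and $N=(1-r_h/r)(1-\ka/(r_hr))$. Since $0$ is the minimizer in Step 2, the form \eqref{LNW} is nonnegative, contrary to the assumption. Hence $w>0$.

The solution is smooth up to the regular singular point $r_h$ by the usual bootstrap in the integrated equations. The functions $w$ and $1-h$ decay exponentially, with their derivatives, because the linearized potentials tend to $1$ and $2\la$. Properties (H1) and (H3), and the bound on $w(r_h)$, follow from the definition of $\mathcal S$ and \eqref{metricbd}. Property (H2) is \eqref{H2a} and \eqref{H2b}. \qed

\end{document}
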